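# The Capital Cost of Marginally Efficient Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang argued that finite speculative capital cannot remove the negative entropy that producers put into a price. He estimated that reducing the edge to $\rho$ takes capital $C\sim\rho^{-\gamma}$, with $\gamma=2$ or $3$. The estimate was heuristic and covered one strategy at one frequency. We determine the law in a market with linear price impact, allowing every strategy that keeps the speculators solvent. The exponent is $\gamma=1$ for balanced order flows of finite memory, and $\gamma=4\zeta$ for long memory with Hurst exponent $\zeta$. If gains are reinvested, the least total negative entropy over $T$ steps is $\ln^+(T^{\gamma/2}/C)$, up to an additive constant. Every competitive Kelly equilibrium attains these bounds. For general noisy, predictable flows the capital needed lies between $\ln^2(1/\rho)$ and $\rho^{-4}$, and both extremes occur.

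## I. Introduction

The Efficient Market Hypothesis holds that any pattern in prices will be traded away. It does not say how much money this takes. A pattern offers only a favorable bet, and whoever takes the bet must survive the times when it fails.

Zhang [1] built his theory of marginally efficient markets on this observation. Producers make prices predictable, and speculators reduce the predictability to a small edge $\rho$. Using Kelly's rule and an assumed response of the edge to trading volume, he obtained $C\sim\rho^{-2}$. A second assumption gave $C\sim\rho^{-3}$. He left open the interaction of different frequencies, and expected some power law to hold widely.

Later work has approached the question through particular models. In the Minority Game enough speculators remove all predictability, so that game does not show the divergence [2,3]. Farmer [4] estimated how slowly reinvested capital makes a market efficient. Cherkashin, Farmer and Lloyd [5] found power-law decay in time in a betting game with fixed strategies. In the theory of limits to arbitrage [6], Xiong [7] studied logarithmic speculators facing noise traders and a linear demand curve, which is the closest model to ours. Kondor and Vayanos [8] obtained a Sharpe ratio that falls like the inverse of wealth, that is $\gamma=1$, in an equilibrium with a given hedging demand. Other floors on inefficiency come from the costs of information and execution [9,10]. Finally, real order flow has long memory [11,12], and theories that reconcile this with efficient prices usually impose the efficiency without accounting for capital [12,13].

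Here information is free and there are no fees. The only restriction on the speculators is that they must not go bankrupt. We prove lower bounds for all their strategies, including nonlinear and collusive ones acting on all time scales together. We then prove matching upper bounds for competitive Kelly speculators. To our knowledge the bounds over all solvent strategies, the long-memory exponent and the logarithmic law are new.

## II. Producers, Speculators and Solvency

Time runs over $t=0,\dots,T$. The probability space is finite, and every outcome has positive probability. The public record $\mathcal F_t$ contains past orders and positions, and $E_t$ is expectation given this record.

Producers submit net orders $X_t=\pm1$, with sum $S_t=X_1+\dots+X_t$. We always assume that both signs have positive probability given $\mathcal F_{t-1}$. The edge in their flow is $e_t=E_tX_{t+1}$.

Speculators hold a total position $q_t$, which may be any adapted process. We call it their strategy. The price obeys the linear impact equation of [14], quoted in [1]. In units where the impact coefficient is one,

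$$P_t=S_t+q_t,\qquad Y_{t+1}=P_{t+1}-P_t=X_{t+1}+\Delta q_t ,$$

where $\Delta q_t=q_{t+1}-q_t$. Write $m_t=E_tY_{t+1}$. If positions are functions of the price history, so is $S=P-q$. The record can then be taken to be the price history alone, as in the weak form of efficiency.

Wealth starts at $W_0=C\ge1$. We consider two regimes:

- **Fixed capital:** $W_{t+1}=\min(C,\,W_t+q_tY_{t+1})$, so anything above $C$ is withdrawn.
- **Reinvested capital:** $W_{t+1}=W_t+q_tY_{t+1}$.

Closing a position $q$ gradually against one's own impact costs $q^2/2$. A strategy is **solvent** if $L_t=W_t-q_t^2/2\ge0$ at all times. Expanding the square gives, in both regimes,

$$L_{t+1}\le L_t+q_tX_{t+1}-\tfrac12(\Delta q_t)^2. \tag{1}$$

Every strategy that surely ends with $q_T=0$ and $W_T\ge0$ is solvent. Indeed, from any history we can follow a path on which $q_sX_{s+1}\le0$ at each step, and along it (1) gives $L_t\ge L_T\ge0$.

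## III. Negative Entropy and the Kelly Equilibrium

Let $h_t$ be the least relative entropy $D(\mathbb P_t\|\mathbb Q_t)$ of the true law $\mathbb P_t$ of the next step, over laws $\mathbb Q_t$ that give $Y_{t+1}$ mean zero. By the usual duality it is also Kelly's growth rate [15]:

$$h_t=\sup_\theta E_t\ln(1+\theta Y_{t+1}), \tag{2}$$

where $\theta$ must keep the argument positive. Jensen's inequality shows that the left side is at least the right. If $Y_{t+1}$ takes both signs, the maximizer is interior and $\mathbb Q_t=\mathbb P_t/(1+\theta Y_{t+1})$ gives equality. Otherwise both sides are zero or both are infinite.

Define the total negative entropy, its rate and the corresponding edge by

$$\mathcal N=E\sum_{t<T}h_t,\qquad \Delta H=\mathcal N/T,\qquad \rho=\sqrt{2\Delta H}.$$

For a price with steps $\pm1$, this $\Delta H$ is Zhang's negative entropy in nats. For general prices it counts only predictability of the mean. In proving lower bounds we may assume $\mathcal N<\infty$.

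Call a positive process $F_{t+1}=F_t+\phi_tY_{t+1}$, with $\phi$ adapted, a *fortune*. It is the wealth of a small outside bettor. By (2), for stopping times $\sigma\le\tau$,

$$E\sum_{\sigma\le t<\tau}h_t\ \ge\ E\ln(F_\tau/F_\sigma). \tag{3}$$

Since $\ln(1+u)\ge u-u^2$ for $|u|\le\frac12$, we also have

$$\theta m_t\le h_t+\theta^2E_tY_{t+1}^2\quad\text{whenever }|\theta Y_{t+1}|\le\tfrac12. \tag{4}$$

If $|Y_{t+1}|\le b$, the choice $\theta=m_t/2b^2$ gives

$$m_t^2\le4b^2h_t. \tag{5}$$

Now let the record be generated by the flow, so that it is a binary tree. A **Kelly equilibrium** is a strategy with $q_T=0$ such that, for all $t<T$,

$$W_t+q_tY_{t+1}>0,\qquad E_t\frac{Y_{t+1}}{W_t+q_tY_{t+1}}=0. \tag{6}$$

Thus $\theta=q_t/W_t$ attains (2). Each speculator takes prices as given and bets Kelly's fraction, and together they produce those prices. The strategy is solvent by Section II.

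**Proposition.** *A Kelly equilibrium exists in both regimes, for every flow, $C$ and $T$.*

*Proof.* At a node $v$, let $a_v$ be the probability of an order $+1$. Introduce unknown probabilities $\pi_v\in[\delta,1-\delta]$. Let $P_t$ be the conditional expectation of $S_T$ under $\pi$, let $q=P-S$, and let $d_v=P_{v+}-P_{v-}$. Starting from $C$, define

$$W_{v+}=W_v\frac{a_v}{\pi_v},\qquad W_{v-}=W_v\frac{1-a_v}{1-\pi_v},$$

capped at $C$ in the fixed regime. Then $W_v\ge C\,\mathbb P(v)$ and $|q_vd_v|\le2T^2$. For small $\delta$, the continuous function

$$\Phi_v(\pi)=W_v(a_v-\pi_v)-q_vd_v\pi_v(1-\pi_v)$$

is therefore positive on the face $\pi_v=\delta$ and negative on the face $\pi_v=1-\delta$. By the Poincaré–Miranda theorem, functions with this sign pattern on a cube have a common zero.

The two price steps at $v$ are $(1-\pi_v)d_v$ and $-\pi_vd_v$. At the common zero, $W_v+q_vY$ therefore equals the uncapped $W_{v\pm}$. Hence $W$ is the wealth of $q$, and (6) holds because $Y$ has mean zero under $\pi$. ∎

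## IV. Short Memory, Long Memory and the Capital Laws

We single out two classes of flows and assign each an exponent $\kappa$.

**Class M, with $\kappa=\frac12$.** The law of $X_{t+1}$ given $\mathcal F_t$ is a fixed function of the word $Z_t$ of the last $M$ orders, starting from a given word. The stationary mean of $X$ is zero, and the edge is not identically zero. Zhang's persistent and anti-persistent walks are the case $M=1$.

**Class L, with $\kappa=2\zeta$.** For some $\zeta\in(\frac12,1]$ and $B<\infty$, and all $t\ge0$, $n\ge1$,

$$E(S_{t+n}-S_t)^2\le Bn^{2\zeta},\qquad E\ln^+\frac{n^\zeta}{1+|S_{t+n}-S_t|}\le B. \tag{7}$$

These conditions say that $n$ orders typically add up to about $n^\zeta$. No Gaussian or Markov structure is assumed.

Throughout, $c$ is a positive constant that depends only on the parameters of the flow and may change from line to line.

**Theorem 1 (fixed capital).** *In class M or L, let $C\ge c$ and $T\ge cC^{1/\kappa}$. Every solvent strategy has $\Delta H\ge c^{-1}C^{-1/\kappa}$. Every Kelly equilibrium has $\Delta H\le cC^{-1/\kappa}$. Hence $\gamma=2\kappa$.*

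**Theorem 2 (reinvested capital).** *In class M or L, for all $C\ge1$ and $T\ge1$, every solvent strategy has*

$$\mathcal N\ge\ln^+(T^\kappa/C)-c.$$

*Every Kelly equilibrium has*

$$\mathcal N=E\ln(W_T/C)\le\ln^+(T^\kappa/C)+c.$$

**Theorem 3 (general flows).**

*(a) Suppose each sign always has conditional probability at least $\epsilon>0$. With fixed capital, every solvent strategy has*

$$\mathcal N\ge e^{-c\sqrt C}\,E\sum_{t<T}e_t^2-1.$$

*With reinvested capital, if $\sum_{t<T}e_t^2\ge x\ge2$ with probability at least $1-\delta$, every solvent strategy has*

$$\mathcal N\ge(1-\delta)\ln\frac{(\ln x)^2}{C}-c.$$

*(b) There is such a flow, with $\sum_{t<T}e_t^2\ge\lfloor T/2\rfloor/9$ surely, for which every Kelly equilibrium has $\mathcal N\le c(1+Te^{-\sqrt C/c})$ with fixed capital and $\mathcal N\le\ln^+((\ln T)^2/C)+c$ with reinvested capital, for $T\ge2$.*

*(c) For every flow, every Kelly equilibrium has $\mathcal N\le c(1+T/\sqrt C)$ with fixed capital and $\mathcal N\le\ln^+(T^2/C)+c$ with reinvested capital. Here $c$ is absolute.*

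Part (a) is Zhang's claim that infinite capital is needed. Part (b) shows that its rates are sharp, and class L with $\zeta=1$ shows the same for (c). The table gives the long-horizon behavior.

| Producers' flow | Order of capital needed for edge $\rho$ | $\mathcal N$ with reinvestment, up to $O(1)$ |
|---|---|---|
| Flow of Theorem 3(b) | $\ln^2(1/\rho)$ | $2\ln\ln T$ |
| Balanced, finite memory | $\rho^{-1}$ | $\frac12\ln T$ |
| Long memory | $\rho^{-4\zeta}$ | $2\zeta\ln T$ |
| Unbalanced, finite memory | $\rho^{-4}$ | $2\ln T$ |

We record one structural fact for each class, with examples.

**Finite memory.** Let $\Pi$ be the transition matrix of the irreducible chain $Z$, and let $\mu$ be the stationary mean of $X$. Following Gordin [16], solve $g-\Pi g=e-\mu$ and put $G_t=g(Z_t)$. Then

$$D_{t+1}=X_{t+1}-\mu+G_{t+1}-G_t$$

is a bounded martingale difference. In class M, $\mu=0$ and $g$ is not constant. With $R_t=q_t-G_t$,

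$$Y_{t+1}=D_{t+1}+\Delta R_t,\qquad E_t\Delta R_t=m_t. \tag{8}$$

If instead $\mu\ne0$, Chebyshev's inequality gives $\mathbb P(|S_{t+n}-S_t|<|\mu|n/2)\le c/n$. The flow is then in class L with $\zeta=1$.

**Long memory.** Fix $p\in(1/\zeta,2)$. On a time interval of length $n$, let $V^p$ be the maximum of $\sum_i|S_{t_{i+1}}-S_{t_i}|^p$ over increasing sequences of times. Then

$$EV^p\le cn^{\zeta p}. \tag{9}$$

To see this, split each subinterval into dyadic intervals $I$, at most two of each length, and let $S(I)$ be the increment over $I$. Minkowski's inequality gives

$$V\le2\sum_j\Big(\sum_{|I|=2^j}|S(I)|^p\Big)^{1/p}.$$

By (7), the $j$th term has $L^p$ norm at most $c(n2^{-j})^{1/p}2^{j\zeta}$. Summing over $2^j\le n$ proves (9).

An example for each $\zeta<1$ is $X_t=\operatorname{sign}\xi_t$, where $\xi$ is standard fractional Gaussian noise with correlations $r_k=O(k^{2\zeta-2})$. The remainder $X_t-\sqrt{2/\pi}\,\xi_t$ has covariances $\frac2\pi(\arcsin r_k-r_k)=O(r_k^3)$. A sum of $n$ remainders therefore has variance $O(n^{2\zeta-4\beta})$ for some $\beta>0$. This gives the first bound in (7), and also $\mathbb P(|S_n|\le yn^\zeta)\le c(y+n^{-\beta})$. Setting $y=e^{-s}$ and integrating over $0\le s\le\zeta\ln n$ gives the second.

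## V. Why No Strategy Can Do Better

Speculators with limited wealth can take only limited risk, and can keep the price only a limited distance from $S$. We show that both limits leave a bet for an outsider. All strategies in this section are solvent.

### Limited wealth

Suppose $W_t\le w$, where $w\ge1$. Then $q_t^2\le2w$, and (1) gives $(\Delta q_t)^2\le2w-q_t^2+2|q_t|\le3w$. Together with (5), this yields

$$|Y_{t+1}|\le3\sqrt w,\quad |q_tY_{t+1}|\le5w,\quad W_{t+1}\le6w,\quad |q_{t+1}|\le4\sqrt w,\quad m_t^2\le36wh_t. \tag{10}$$

A *$w$-window* is an interval $[\sigma,\tau)$ between stopping times on which $W_t\le w$. In the next four lemmas, sums over $t$ run over a $w$-window, and $\mathcal N'=E\sum h_t$.

**Lemma 1.** $E\sum(q_tY_{t+1})^2\le cw^2(\mathcal N'+1)$.

*Proof.* Put $u_t=q_tY_{t+1}/(W_t+w)$, which lies in $[-\frac12,5]$. On this range,

$$\ln\Big(1+\frac u2\Big)-\frac12\ln(1+u)=\frac12\ln\Big(1+\frac{u^2}{4(1+u)}\Big)\ge\frac{u^2}{c}.$$

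By (2), $h_t\ge E_t\ln(1+u_t/2)$. Moreover,

$$\sum\ln(1+u_t)\ge\ln\frac{W_\tau+w}{W_\sigma+w}\ge-\ln2.$$

Hence $E\sum u_t^2\le c(\mathcal N'+1)$, and $|q_tY_{t+1}|\le2w|u_t|$ finishes the proof. ∎

**Lemma 2.** *If each sign has conditional probability at least $\epsilon$, then $E\sum e_t^2\le e^{c\sqrt w}(\mathcal N'+1)$.*

*Proof.* Let $n=\lceil9\sqrt w\rceil$. Take $t$ in the window with $t+n\le T$, and suppose $q_t>0$. The negative case is symmetric. With conditional probability at least $\epsilon^n$, the next $n$ orders are all $-1$. During such a run $q_{s+1}=q_s+1+Y_{s+1}$.

If $\tau\ge t+n$, the bound $q_{t+n}\le4\sqrt w$ forces $Y_{s+1}<-\frac12$ at some step of the run. At the first such step $q_s\ge q_t$, so $(q_sY_{s+1})^2\ge q_t^2/4$.

On any path, at most $n$ times in the window have $\tau<t+n$, and at most $n$ have $t+n>T$. At these times we use $q_t^2\le2w$. Summing over $t$,

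$$\epsilon^nE\sum q_t^2\le4nE\sum(q_tY_{t+1})^2+4nw.$$

Finally, $e_t=m_t+q_t-E_tq_{t+1}$. With (10) this gives

$$E\sum e_t^2\le cw(\mathcal N'+1)+cE\sum q_t^2 .$$

Combine the two displays with Lemma 1. ∎

**Lemma 3.** *In class M, $E(\tau-\sigma)\le cw^2(\mathcal N'+1)$.*

*Proof.* Write $\bar n=E(\tau-\sigma)$. We have $R_\tau^2-R_\sigma^2=\sum[2R_t\Delta R_t+(\Delta R_t)^2]$, and $|R|\le c\sqrt w$ on a nonempty window and at its end. By (8), (10) and Cauchy–Schwarz,

$$E\sum(\Delta R_t)^2\le cw+cw\sqrt{\bar n\mathcal N'}. \tag{11}$$

Let the words $z^+$ and $z^-$ maximize and minimize $g$, and put $d=g(z^+)-g(z^-)>0$. Consider a block of $\ell=2M+2$ orders spelling $z^+,-1,z^-,+1$. The step after $z^+$ has $D\le-1$, and the step after $z^-$ has $D\ge1$. We claim that on this block

$$\sum\big[(q_tY_{t+1})^2+(\Delta R_t)^2\big]\ge\eta:=\min\Big(\frac14,\frac{d^2}{4\ell},\frac{d^2}{64}\Big).$$

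Suppose $\sum(\Delta R_t)^2<\eta$. Then $|Y|\ge\frac12$ at both steps. The two values of $R$ differ by at most $d/2$, so the two positions differ by at least $d/2$. One position has $|q|\ge d/4$, which proves the claim.

Cut time into blocks of length $\ell$ starting at $\sigma$. At least $(\tau-\sigma)/\ell-1$ blocks start before $\tau$ and end by $T$. Each spells the word with conditional probability at least $\epsilon^\ell$, where $\epsilon$ is the least transition probability. At most one extends past $\tau$. Lemma 1 and (11) now give

$$\eta\big[\epsilon^\ell(\bar n/\ell-1)-1\big]\le cw^2(\mathcal N'+1)+cw\sqrt{\bar n\mathcal N'}.$$

Solving for $\bar n$ gives the result. ∎

For long memory the outsider follows the trend at threshold crossings. The idea of exploiting a variation exponent below two in this way is due to Takeuchi, Kumon and Takemura [17] and Vovk [18].

**Lemma 4.** *In class L, suppose the window lies in a fixed interval of length $n$, and $K=n^\zeta\ge\sqrt w$. Then*

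$$\mathcal N'\ge\frac1{38}\Big(\frac K{\sqrt w}\Big)^{1-p/2}\frac{E|S_\tau-S_\sigma|}K-c.$$

*Proof.* Put $r=\sqrt w$. Divide the window into legs, ending a leg when the price has moved by at least $16r$ or when $\tau$ is reached. By (10), the price moves by at most $19r$ within a leg. Since $|q|\le4r$, every leg except possibly the last moves $S$ by at least $8r$. There are thus at most $1+V^p/(8r)^p$ legs. By (9), their price increments $y_i$ satisfy

$$E\sum_iy_i^2\le cr^{2-p}K^p.$$

Let $\theta=(r/K)^{p/2}/(38r)$. Two fortunes $F^\pm$ start at one. During each leg they hold $\pm\theta$ times their value at the start of that leg. They stay positive, and

$$\ln F^\pm_\tau\ge\pm\theta(P_\tau-P_\sigma)-\theta^2\sum_iy_i^2.$$

Apply (3) to $(F^++F^-)/2$. Since $\theta^2E\sum_i y_i^2\le c$ and $\theta|q_\tau-q_\sigma|\le1$, we obtain $\mathcal N'\ge\theta E|S_\tau-S_\sigma|-c$. ∎

### Lower bound in Theorem 1

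With fixed capital, every interval is a $C$-window. In class M, Lemma 3 gives $\mathcal N\ge T/(cC^2)-1$.

In class L, take blocks of length $n=\lceil(b\sqrt C)^{1/\zeta}\rceil$, with $b$ a large constant. Jensen's inequality and (7) give $E|S_{t+n}-S_t|\ge e^{-B}n^\zeta-1$. By Lemma 4, each block contributes at least one to $\mathcal N$ once $b$ is large enough. So $\mathcal N\ge\lfloor T/n\rfloor$, and $n\le cC^{1/\kappa}$. ∎

### Lower bound in Theorem 2

Speculators now face a choice. If they grow rich, their own gains reveal the inefficiency. If they stay poor, Lemmas 3 and 4 apply. To lose only a constant, we make this comparison at each level of wealth.

Let $A=T^\kappa$. We may assume $A\ge C$. Put $w_k=4^{-k}A$ for $k\ge0$. Epoch $k$ consists of the times $t<T$ with

$$w_{k+1}<\max_{s\le t}W_s\le w_k.$$

Only indices with $w_k\ge C$ occur, and they occur in decreasing order. Each epoch is a possibly empty $w_k$-window $[\sigma_k,\tau_k)$. Let $\mathcal N_k$ be its contribution to $\mathcal N$.

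Let $j$ be the index of the last nonempty epoch. If that epoch ends before $T$, wealth has exceeded $A$, and (10) forces $j\le1$. Thus on $\{j\ge2\}$ the epochs with $k\ge j$ cover all of $[0,T)$.

Let $\Lambda_k$ be the logarithmic increment, over epoch $k$, of the fortune $W_t+2^{-k}w_k$. Then $\mathcal N_k\ge E\Lambda_k$ by (3). A nonempty epoch starts with $W>w_k/4$ and ends with $W\le6w_k$, so $\Lambda_k\le\ln28$. For a nonempty epoch other than the last, and for the last one, respectively,

$$\Lambda_k\ge\ln\frac{W_{\tau_k}}{W_{\sigma_k}}-4\cdot2^{-k},\qquad \Lambda_j\ge\ln\frac{2^{-j}w_j}{W_{\sigma_j}}-4\cdot2^{-j}.$$

These telescope to $\sum_k\Lambda_k\ge\ln(A/C)-j\ln8-8$.

Fix $0<\alpha\le1$, and split $\mathcal N_k$ with weights $1-2^{-\alpha k}$ and $2^{-\alpha k}$. Using $\mathcal N_k\ge E\Lambda_k$ on the first part gives

$$\mathcal N\ge\ln(A/C)-c-(\ln8)Ej+\sum_k2^{-\alpha k}\mathcal N_k. \tag{12}$$

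In class M take $\alpha=1$. Since $w_k^2=16^{-k}T$, Lemma 3 shows that the last sum is at least $c^{-1}E[8^j;\,j\ge2]-2$. The function $8^j/c-j\ln8$ is bounded below, so the theorem follows.

In class L take $2\alpha=1-p/2$ and $K=T^\zeta$, so that $K/\sqrt{w_k}=2^k$. By Lemma 4 and the triangle inequality, the last sum in (12) is at least

$$\tfrac1{38}E\big[2^{\alpha j}U;\,j\ge2\big]-c,\qquad U=\frac{1+|S_T|}{K}.$$

Adding the $1$ in $U$ costs only a constant, because $w_j\ge1$ implies $2^j\le K$. The inequality $y\ge\beta\ln(y/\beta)$, with $\beta=3/\alpha$, gives

$$\tfrac1{38}2^{\alpha j}U-j\ln8\ge-c\big(1+\ln^+(1/U)\big).$$

The right side has expectation at least $-c$ by (7). ∎

### Proof of Theorem 3(a)

With fixed capital the statement is Lemma 2 with $w=C$.

With reinvested capital, choose $w$ so that the factor $e^{c\sqrt w}$ in Lemma 2 equals $\sqrt x$. Thus $w$ is a constant multiple of $(\ln x)^2$. We may assume $w>C$ and $\mathcal N\le\ln w$, since otherwise the bound is immediate.

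Let $\tau$ be the first time that $W>w$, or $T$ if there is none. Lemma 2 and Markov's inequality give

$$\mathbb P(W_\tau\le w)\le\delta+\frac{1+\ln w}{\sqrt x}.$$

Applying (3) to the fortune $W+C$ gives $\mathcal N\ge\mathbb P(W_\tau>w)\ln(w/C)-\ln2$. Since $(1+\ln w)\ln w/\sqrt x$ is bounded, the result follows. ∎

## VI. Why Competing Speculators Do as Well

In a Kelly equilibrium $h_t=E_t\ln(1+q_tY_{t+1}/W_t)$. With reinvestment this gives $\mathcal N=E\ln(W_T/C)$. A withdrawal of size $y$ lowers $\ln W$ by at most $y/C$. So in both regimes, if $\Gamma$ is the total withdrawn,

$$\mathcal N\le E\ln(W_T/C)+E\Gamma/C.$$

Now use $\ln y\le y-1$ and $W_T-C+\Gamma=\sum_{t<T}q_tY_{t+1}$ to get

$$C\mathcal N\le E\sum_{t<T}q_tm_t. \tag{13}$$

It remains to bound what the speculators can earn. The following lemmas hold for every Kelly equilibrium, so uniqueness is not needed.

**Lemma 5.** *In class M there is $C_0\ge1$ such that, in both regimes and from any initial word, $C\ge C_0$ implies $\mathcal N\le c(1+T/C^2)$.*

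*Proof.* Put $\mathcal U=E\sum_{t<T}(\Delta R_t)^2$. By (8), and since $R_T=-G_T$ is bounded,

$$E\sum q_tm_t=E\sum G_tm_t+\tfrac12E(R_T^2-R_0^2)-\tfrac12\mathcal U\le cE\sum|m_t|+c-\tfrac12\mathcal U.$$

Both branches at a node have probability at least $\epsilon$, so $Y_{t+1}^2\le E_tY_{t+1}^2/\epsilon$. Then (5) and (8) give $m_t^2\le ch_t(1+E_t(\Delta R_t)^2)$. By Cauchy–Schwarz,

$$cE\sum|m_t|\le c\sqrt{\mathcal N(T+\mathcal U)}\le c\sqrt{\mathcal NT}+c\mathcal N+\tfrac12\mathcal U.$$

So (13) becomes $C\mathcal N\le c(1+\sqrt{\mathcal NT}+\mathcal N)$. For large $C$ this gives the claim. ∎

**Lemma 6.** *Take any flow and fixed capital. Put $K=\lceil\sqrt C/12\rceil$. Starting from $S_0=0$, record the value of $S$ whenever it has moved by $K$ from the last recorded value. If $J$ such moves are completed by time $T$, then $\mathcal N\le12(1+EJ)$.*

*Proof.* Let $\tilde S_t$ be the last recorded value, and write $q_t=(P_t-\tilde S_t)-(S_t-\tilde S_t)$. There are at most $J+1$ legs on which $\tilde S$ is constant. On each leg, summing the differences of $(P-\tilde S)^2$ gives

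$$\sum(P_t-\tilde S_t)Y_{t+1}\le\tfrac12(K+\sqrt{2C})^2-\tfrac12\sum Y_{t+1}^2\le6C-\tfrac12\sum Y_{t+1}^2.$$

Since $|S_t-\tilde S_t|\le\sqrt C/12$, the bounds (10) allow $\theta=-2(S_t-\tilde S_t)/C$ in (4). This gives

$$-(S_t-\tilde S_t)m_t\le\tfrac C2h_t+\tfrac1{72}E_tY_{t+1}^2.$$

Adding and using (13), we find $C\mathcal N\le6C(1+EJ)+C\mathcal N/2$. ∎

**Lemma 7.** *Take any flow and reinvested capital, and let $S^*=\max_{t\le T}|S_t|$. Then, with an absolute constant $c$,*

$$\mathcal N\le\ln\big(1+(ES^*)^2/C\big)+c.$$

*Proof.* By (6), $C/W_t$ is the density process of a probability $\mathbb Q$ under which $P$ and $W$ are martingales. Fix an integer $K\ge1$. Let $\tau$ be the first time that $|S|=K$, or $T$ if there is none. We first show that

$$EW_\tau\le c(C+K^2). \tag{14}$$

Let $\sigma\le\tau$ be the first time that $W\ge K^2$. If there is no such time, then $W_\tau<K^2$. Otherwise $W_\sigma\le\max(C,6K^2)$ by (10), and we condition on $\mathcal F_\sigma$.

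With sums over $[\sigma,\tau)$, put $U=\sum Y_{t+1}^2$ and $I=\sum S_tY_{t+1}$. Since $q=P-S$,

$$2W_\tau=2W_\sigma+P_\tau^2-P_\sigma^2-U-2I.$$

Solvency gives $2W_\tau\ge P_\tau^2-2K|P_\tau|$. Using also $2K|P_\sigma|-P_\sigma^2\le K^2\le W_\sigma$, we obtain

$$U\le3W_\sigma+2K|P_\tau-P_\sigma|+2|I|.$$

Take norms in conditional $L^2(\mathbb Q)$. Orthogonality of martingale increments gives $\|U\|\le3W_\sigma+4K\|U\|^{1/2}$, and therefore $\|U\|\le22W_\sigma$. Next, $q_t^2\le2W_t$ and Doob's $L^2$ inequality give

$$\|W_\tau\|^2=W_\sigma^2+E^{\mathbb Q}_\sigma\sum q_t^2Y_{t+1}^2\le W_\sigma^2+4\|U\|\,\|W_\tau\|.$$

So $\|W_\tau\|\le89W_\sigma$. Returning to the true probability,

$$E_\sigma W_\tau=\|W_\tau\|^2/W_\sigma\le89^2W_\sigma,$$

which proves (14).

Now let $K_0=\lceil ES^*\rceil$, and let $i\ge0$ be the least integer with $S^*<2^iK_0$. Then $i\le S^*/K_0$, so $Ei\le1$. Applying (14) with $K=2^kK_0$ for each $k$,

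$$E[8^{-i}W_T]\le\sum_{k\ge0}8^{-k}c(C+4^kK_0^2)\le c(C+K_0^2).$$

Jensen's inequality gives $E\ln W_T\le\ln(C+K_0^2)+c$. Finally, $K_0\le2ES^*$ because $S^*\ge1$. ∎

### Upper bound in Theorem 1

Class M is Lemma 5. In class L, use Lemma 6 and cut time into blocks of length $\lceil K^{1/\zeta}\rceil$. At most $1+V^p/K^p$ moves end in a given block, and this has bounded mean by (9). Thus $\mathcal N\le c(1+TC^{-1/\kappa})$. ∎

### Upper bound in Theorem 2

In class L, (9) gives $ES^*\le cT^\zeta$, and Lemma 7 applies.

In class M, put $w=\max(C,C_0,\sqrt T)$. Let $\sigma$ be the first time that $W\ge w$, or $T$ if there is none. By (10), the contribution before $\sigma$ is $E\ln(W_\sigma/C)\le\ln(6w/C)$. If $\sigma<T$, the continuation is a Kelly equilibrium with capital at least $w$. By Lemma 5 it contributes at most $c$. ∎

### Proof of Theorem 3(b) and (c)

Part (c) follows from Lemmas 6 and 7, since $J\le T/K$ and $S^*\le T$.

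For (b), let $S$ step toward zero with probability $2/3$, and step fairly when at zero. Then $e_t^2=1/9$ at every odd time. The moments $b_t=E(3/2)^{|S_t|}$ satisfy $b_{t+1}\le\frac{17}{18}b_t+\frac32$, so $b_t\le27$. Jensen's inequality gives $ES^*\le\log_{3/2}(27T)$.

Every move in Lemma 6 starts or ends at a nonzero multiple of $K$. Hence

$$EJ\le2\sum_{t=1}^T\mathbb P(|S_t|\ge K)\le54T(2/3)^K.$$

Lemmas 6 and 7 give the two bounds. ∎

## VII. Summary and Future Work

In a market with linear impact, Zhang's conclusion follows from solvency alone, and the exponent is set by the producers' memory. For his persistent walk it is $1$, not $2$. The reason is that the bounded position $G_t$ already neutralizes the flow, so the stake need not grow as $1/\rho$, as it does in his estimate. His values $2$ and $3$ reappear for long memory, as $\zeta\downarrow\frac12$ and at $\zeta=\frac34$. Theorem 3(b) shows that the law need not be a power at all.

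With reinvestment, the geometric mean of Kelly speculators' wealth is of order $\max(C,T^\kappa)$. Below $T^\kappa$, multiplying the initial capital by a factor $f$ removes only $\ln f+O(1)$ nats over the whole history. No solvent cartel can improve on the competitive outcome by more than a bounded number of nats.

Several questions remain. Our constants are not optimized, and the upper bounds concern predictability of returns, not of volatility. The lower bounds use a record that includes the speculators' positions, so privately informed traders with hidden inventories are not covered. Flows outside classes M and L have only the bounds of Theorem 3 and Lemmas 6 and 7. Transient or concave impact can itself reduce the effect of long memory [12,19], and the capital law in those markets is open.
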